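\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{\bf Genus, powers of the Euler class, and a sharp criterion for singleton fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\small {\bf Abstract}.
It is shown that a local diffeomorphism into $\R^n$, $n\geq 3$, assumes a point of its image exactly once if every plane through that point pulls back to a connected surface of genus at most $n-3$. The bound is optimal in every dimension, even for maps of $\R^n$ into itself. This extends a theorem of F.~Xavier, who required the pull-backs to be conformal to finitely punctured spheres and concluded that the point is assumed at most twice. It also proves his conjecture that twice can be replaced by once. The proof represents the Euler class of a family of planes by a $2$-form whose rank is controlled by the genus.

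\vskip3pt
\noindent {\bf AMS classification numbers: 14R15, 57R20, 57R22, 58K15}
\end{quote}
\tableofcontents

\section{Introduction}

Whether a locally invertible map is injective can often be decided from the topology of the pre-images of affine subspaces. Lines give the elementary instance. If $F:N^n\to\R^n$ is a local diffeomorphism and some line through $q$ has a connected pre-image, then $F$ is monotonic along that pre-image, so $q$ is assumed at most once. At the other extreme, Balreira \cite{Ba} proved that a local diffeomorphism of $\R^n$ is bijective if and only if all affine hyperplanes have non-empty acyclic pre-images.

In the complex setting, Nollet and Xavier \cite{NX} showed that a local biholomorphism into $\C^m$, $m\geq2$, assumes $q$ only once if every complex line through $q$ pulls back to a conformally rigid domain of the Riemann sphere, such as a finitely punctured sphere. Much of this work was prompted by the Jacobian conjecture. Since Alp\"oge's counterexample in dimension three (see \cite{G}), such criteria can also be read as restrictions on the geometry of counterexamples.

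This paper concerns the case of real two-dimensional planes in the following problem, formulated by Xavier \cite{X}.

\vskip8pt
\noindent{\bf The singleton fiber problem.} Find conditions, expressed through objects attached to a single point $q\in F(N)$, which force $\#F^{-1}(q)=1$.
\vskip8pt

Let $n\geq3$. Xavier proved that $\#F^{-1}(q)=1$ if the pre-image of every plane through $q$ is conformal to $\C$, and that $\#F^{-1}(q)\leq2$ if each such pre-image is conformal to a finitely punctured sphere \cite[Theorem 1.1]{X}. In the general form of his result \cite[Theorem 8.1]{X}, the hypothesis is imposed only on the fibers of a plane bundle that has no nowhere zero section. He conjectured that two can be replaced by one for the tangent bundle of a closed orientable surface of non-zero Euler characteristic \cite[Section 4]{X}. He also raised the question of whether the conformal hypothesis is essential \cite[Section 11, xiv)]{X}. We know of no later improvement of these theorems.

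We show that the conformal structure and the number of ends play no role, and that the pre-images may even have handles. The \emph{genus} of a connected orientable surface is the supremum of the genera of its compact connected subsurfaces.

\begin{thm}\label{main}
Let $n\geq3$.

\noindent a) Let $F:N^n\to\R^n$ be a local diffeomorphism and $q\in F(N)$. If the pre-image of every plane containing $q$ is connected and has genus at most $n-3$, then $q$ is assumed exactly once.

\noindent b) There is a local diffeomorphism $F:\R^n\to\R^n$ that assumes $0$ twice, although the pre-image of every plane containing $0$ is connected and has genus at most $n-2$.
\end{thm}

\begin{rem}
In dimension three, no bound on the fiber survives once genus one is admitted (Example \ref{infinite}). The versions of a) for plane bundles are stated in section 3. They contain \cite[Theorem 8.1]{X} and settle the conjecture above. For an arbitrary bundle without nowhere zero sections, a fiber with two points can in fact occur (Example \ref{two}).
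\end{rem}

The idea of deriving a contradiction from the Euler class $e$ of a family of planes is due to \cite{NX} and \cite{X}. Here we use the powers of $e$. Two points of the fiber give two disjoint sections of the family of pre-images. From them we construct a closed $2$-form that represents $2e$ and whose rank at each plane is at most twice the genus of the pre-image.

For a fiber bundle of closed surfaces of genus $g$, with two disjoint sections of Euler classes $e_1,e_2$, the corresponding relation $(e_1+e_2)^{g+1}=0$ is due to Morita \cite{Mo}, who obtained it from the bundle of Jacobians; see also \cite{RW}. Our families need not be fiber bundles. Their members are open surfaces whose topology may jump, so the form has to be built directly. We patch it together from local data, much as Balreira \cite{Ba} patches local families of paths.

Section 2 contains examples that delimit the problem. The two halves of Theorem \ref{main} are proved in sections 4 and 5. Section 6 treats genus zero for arbitrary bundles, and section 7 treats complex lines. All manifolds are smooth, Hausdorff and second countable.

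\section{Connected pre-images without injectivity}

\subsection{One handle and an infinite fiber}

\begin{exm}\label{infinite}
We construct $F:N^3\to\R^3$ such that $F^{-1}(0)$ is infinite and every plane through $0$ has a connected pre-image of genus at most one.

In orthonormal coordinates, consider $h=z+\epsilon(x^2-y^2)$ on the unit sphere, with $\epsilon>0$ small. This function takes both signs on every great circle. Indeed, if $h\geq0$ on a great circle, then comparing antipodal points gives $\epsilon(x^2-y^2)\geq|z|$ there, which fails where $x=0$. The case $h\leq0$ is similar. On a great circle $h$ is a trigonometric polynomial of degree at most two, so $\{h\geq0\}$ has at most two components on it. Given a neighborhood $O$ of the plane $z=0$ in the Grassmannian, one can take $\epsilon$ so small that there is only one component for the planes outside $O$.

By varying the coordinates, choose such functions $h_1,h_2,\dots$ with pairwise disjoint neighborhoods $O_1,O_2,\dots$. The set $W_k=\{ku:|u|=1,\ h_k(u)\geq0\}$ is a disc. Take copies $X_0,X_1,\dots$ of $\R^3\setminus\bigcup_k\partial W_k$. For each $k\geq1$, cut $X_0$ and $X_k$ along $W_k$ and glue them crosswise. This defines $N$ and $F$.

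Apart from punctures, the pre-image of a plane $\pi\ni0$ consists of copies $\pi_0,\pi_1,\dots$ of $\pi$, with each $\pi_k$, $k\geq 1$, joined to $\pi_0$ by one or two tubes. Two tubes occur for at most one $k$. Hence the pre-image is connected and has genus at most one.
\end{exm}

\subsection{An Euler class of order two}

\begin{exm}\label{two}
Let
$$N=\{(z,w)\in\C^3\times\C: w^2=1+z_1^2+z_2^2+z_3^2,\ w\neq0\},\qquad F(z,w)=z.$$
Then $N$ is connected and $F$ is a local biholomorphism that assumes $0$ twice. For unit vectors $x\in\R^3$, the complex lines $\C x\subset\C^3=\R^6$ form a plane bundle over $\R\mathbb P^2$. Its sections correspond to odd maps $S^2\to\C$, so each of them has a zero by the Borsuk--Ulam theorem. The pre-image of $\C x$ is the curve $\{w^2=1+t^2,\ w\neq0\}$, which is conformal to a sphere with four punctures. Thus the alternative of two points in \cite[Theorem 8.1]{X} does occur.
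\end{exm}

\subsection{Two apparent counterexamples}

\begin{exm}
Two assertions in the literature conflict with the results below. Both can be checked directly to be inaccurate.

In \cite[Remark 1.2 and Section 11]{X} it is stated that the non-injective map
$$F(x,y,z)=(z^5+e^x\cos y,\ z^3+e^x\sin y,\ z)$$
of Braun, Dias and Venato-Santos \cite{BDV} pulls planes back to spheres with possibly infinitely many punctures. This map is the universal covering of the complement of the curve $(t^5,t^3,t)$. A generic plane through a given point and two points of the curve crosses the curve three or five times. Its pre-image is an infinite cyclic covering of a sphere with four or six punctures, with all local monodromies $\pm1$. This surface has infinite genus, since any two consecutive sheets are glued along at least two slits and so contain a handle.

In \cite[Example 2.7]{NX}, the map $(z,w)\mapsto((w+2)e^{7z},w)$, restricted to a certain domain containing $(0,0)$ and $(2\pi i/7,0)$, is said to pull all complex lines through $(2,0)$ back to connected planar surfaces. However, the line $\{(w+2,w):w\in\C\}$ pulls back into $\{e^{7z}=1\}$, and the two points lie in different components of that set.
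\end{exm}

\section{A genus condition for families of planes}

Let $F:N^n\to\R^n$ be a local diffeomorphism and $q\in F(N)$. A \emph{family of planes} is a smooth rank two subbundle $T\subset B\times\R^n$ over a manifold $B$. For $x\in B$ we set
$$S_x=F^{-1}(q+T_x).$$
This surface is mapped to a plane by a local diffeomorphism, so it is orientable and has no compact components.

\begin{thm}\label{euler}
Let $T$ be an oriented family of planes and $g\geq0$ an integer. Suppose that $a,b\in F^{-1}(q)$ are distinct and that, for every $x\in B$, they lie in a common component of $S_x$ of genus at most $g$. Then
$$e(T)^{g+1}=0\quad\text{in } H^{2g+2}(B;\R).$$
\end{thm}

In genus zero one can also detect torsion and dispense with orientations.

\begin{thm}\label{planar}
Let $T$ be a family of planes for which every $S_x$ is connected and has genus zero.

\noindent i) If $\#F^{-1}(q)\geq2$, then $T$ has a continuous subbundle of rank one.

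\noindent ii) If $\#F^{-1}(q)\geq3$, then $T$ has a continuous nowhere zero section.

\noindent iii) If $\#F^{-1}(q)\geq2$ and every $S_x$ is simply connected, then $T$ has a continuous nowhere zero section.
\end{thm}

Parts ii) and iii) give \cite[Theorem 8.1]{X} with no assumption on the conformal type or on the number of ends. By Example \ref{two}, the conclusion of i) cannot be replaced by that of ii).

A closed surface with a tangent line field has Euler characteristic zero. Hence i) yields Xavier's conjecture, in a stronger form.

\begin{cor}
Let $M^2\subset\R^n$ be a closed surface with $\chi(M)\neq0$. If $F^{-1}(q+T_xM)$ is connected and has genus zero for every $x\in M$, then $F^{-1}(q)$ is a single point.
\end{cor}

Applying Theorem \ref{main} a) at each point of the image gives a global statement.

\begin{cor}\label{inj}
A local diffeomorphism $N^n\to\R^n$, $n\geq3$, is injective if every non-empty pre-image of an affine plane is connected and has genus at most $n-3$.
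\end{cor}

\section{Using Thom forms to represent the Euler class}

From now on $q=0$. Set
$$E=\{(x,y)\in B\times N:F(y)\in T_x\}.$$
This is the pre-image of $T$ under the local diffeomorphism $\mathrm{id}\times F$. Hence $E$ is a manifold, $f(x,y)=(x,F(y))$ is a local diffeomorphism $E\to T$, and the projection $p:E\to B$ is a submersion with fibers $S_x$. The following lemma takes the place of local triviality.

\begin{lem}\label{product}
Let $S'$ be a relatively compact open subset of $S_{x_0}$. There are a coordinate ball $U$ centered at $x_0$ and a diffeomorphism $\psi$ of $U\times S'$ onto an open subset of $E$ such that $\psi(\{x\}\times S')\subset S_x$ and $\psi(x_0,\cdot)$ is the inclusion. In particular, if all $S_x$ are connected, the set of $x$ for which $S_x$ has genus at most $g$ is closed.
\end{lem}

\begin{proof}
Take coordinates $x_1,\dots,x_d$ centered at $x_0$, lift the coordinate vector fields to $E$, and let $\varphi^1,\dots,\varphi^d$ be the local flows of the lifts. Since $\overline{S'}$ is compact, $\psi(x,y)=\varphi^1_{x_1}\circ\dots\circ\varphi^d_{x_d}(y)$ is defined for all small $x$ and all $y\in S'$. It is an injective local diffeomorphism with the required properties. Thus every compact subsurface of $S_{x_0}$ embeds in all nearby fibers, which gives the last assertion.
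\end{proof}

Assume now the hypotheses of Theorem \ref{euler}. Orient $S_x$ by means of $F$, and let $S_x^0$ be the component that contains $a$ and $b$.

For $U\subset B$ open, call a form on $p^{-1}(U)$ \emph{properly supported} if its support is mapped properly to $U$. Integration along the fibers, denoted $p_*$, is defined on such forms. It lowers degrees by two and commutes with $d$. Indeed, a partition of unity on $E$ reduces these facts to the case of a projection $\R^d\times\R^2\to\R^d$, treated in \cite[\S6]{BT}.

Choose $r>0$ and disjoint neighborhoods $V_a,V_b\subset N$ of $a,b$ that $F$ maps diffeomorphically onto the open ball of radius $2r$ about $0$. Let $\tau$ be a Thom form of $T$, that is, a closed $2$-form on $T$ with integral one on each fiber, supported in the bundle of closed discs of radius $r$. Let $\tau_a$ be equal to $f^*\tau$ on $E\cap(B\times V_a)$ and to zero elsewhere. Define $\tau_b$ likewise, and set
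$$\sigma=\tau_b-\tau_a.$$
This is a closed $2$-form on $E$. It is supported in
$$Z=\{(x,y)\in E: y\in V_a\cup V_b,\ |F(y)|\leq r\},$$
and $p$ is proper on $Z$.

\begin{lem}\label{square}
The form $p_*(\sigma\wedge\sigma)$ represents $2e(T)$.
\end{lem}

\begin{proof}
Let $\varpi:T\to B$ be the projection. The supports of $\tau_a$ and $\tau_b$ are disjoint, and $f$ preserves the orientation of the fibers. Hence $p_*(\sigma\wedge\sigma)=2\varpi_*(\tau\wedge\tau)$. The restriction $\varepsilon$ of $\tau$ to the zero section represents $e(T)$, and $\tau=\varpi^*\varepsilon+d\lambda$ for some $1$-form $\lambda$ on $T$. Therefore $\varpi_*(\tau\wedge\tau)=\varepsilon+d\varpi_*(\lambda\wedge\tau)$.
\end{proof}

The hypothesis that $a$ and $b$ lie in one component enters through the next lemma.

\begin{lem}\label{primitive}
Every $x_0\in B$ has a neighborhood $U$ such that $\sigma=d\theta$ on $p^{-1}(U)$, where $\theta$ is properly supported and its support meets each $S_x$ only within $S_x^0$.
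\end{lem}

\begin{proof}
Choose a connected, relatively compact open set $S'\subset S_{x_0}^0$ containing the two discs $Z\cap S_{x_0}$, and a compact neighborhood $C\subset S'$ of these discs. Take $U$ and $\psi$ from Lemma \ref{product}. Since $p$ is proper on $Z$, we may shrink the ball $U$ so that $Z\cap p^{-1}(U)\subset\psi(U\times C)$.

Let $\mathrm{pr}:U\times S'\to S'$ be the projection, and let $\sigma_0$ be the restriction of $\sigma$ to $S'$. The homotopy formula for the radial contraction of $U$ gives
$$\psi^*\sigma=\mathrm{pr}^*\sigma_0+d\kappa,$$
with $\kappa$ supported in $U\times C$. The form $\sigma_0$ has compact support and integral $1-1=0$ on the connected surface $S'$. Hence $\sigma_0=d\kappa_0$, with $\kappa_0$ compactly supported in $S'$.

The form $\kappa+\mathrm{pr}^*\kappa_0$ is supported in $U\times C'$ for some compact $C'\subset S'$. The set $\psi(U\times C')$ is proper over $U$, hence closed in $p^{-1}(U)$. We may therefore transport the form by $\psi$ and extend it by zero, obtaining $\theta$. Finally, $\psi(\{x\}\times S')$ is connected and contains $a$, so it lies in $S_x^0$.
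\end{proof}

Cover $B$ by open sets $U_i$ with forms $\theta_i$ as in Lemma \ref{primitive}. Let $\{\rho_i\}$ be a locally finite partition of unity subordinate to this cover, regarded also as functions on $E$. The form $\theta=\sum\rho_i\theta_i$ is properly supported on $E$, and so is the closed form
\begin{equation}\label{zeta}
\zeta=\sigma-d\theta=-\sum_i d\rho_i\wedge\theta_i.
\end{equation}
Since $\zeta\wedge\zeta=\sigma\wedge\sigma+d(\theta\wedge d\theta-2\theta\wedge\sigma)$, Lemma \ref{square} shows that
$$\Omega=p_*(\zeta\wedge\zeta)$$
is a closed $2$-form on $B$ representing $2e(T)$.

\begin{lem}\label{rank}
At every $x\in B$ the alternating form $\Omega_x$ has rank at most $2g$.
\end{lem}

\begin{proof}
All sums below run over the finitely many indices $i$ with $x\in\operatorname{supp}\rho_i$. Fix one such index $k$. Since $\sum d\rho_i=0$ near $x$, we may replace $\theta_i$ by $\theta_i-\theta_k$ in (\ref{zeta}) over a neighborhood of $x$. The forms
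$$\eta_i=(\theta_i-\theta_k)|_{S_x}$$
are closed and have compact support in $S_x^0$. Integrating $\zeta\wedge\zeta$ along $S_x$ gives
$$\Omega_x=-\sum_{i,j}\Big(\int_{S_x}\eta_i\wedge\eta_j\Big)\,(d\rho_i\wedge d\rho_j)_x.$$

Choose a compact connected subsurface of $S_x^0$ whose interior contains the supports of all the $\eta_i$, and cap its boundary circles with discs. The result is a closed oriented surface $\Sigma$ of genus at most $g$, to which the $\eta_i$ extend by zero. For $v$ tangent to $B$ at $x$, set
$$A(v)=\sum_i d\rho_i(v)[\eta_i]\in H^1(\Sigma;\R).$$
Then $A$ is linear and $\Omega_x(v,w)=-2\int_\Sigma A(v)\wedge A(w)$. The lemma follows because $\dim H^1(\Sigma;\R)\leq2g$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{euler}]
By Lemma \ref{rank}, the form $\Omega^{g+1}$ vanishes identically. It represents $2^{g+1}e(T)^{g+1}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main} a)]
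Let $B$ be the quadric $z_1^2+\dots+z_n^2=0$ in $\C\mathbb P^{n-1}$, a compact complex manifold of dimension $n-2$. If $[u+iv]\in B$ with $u,v\in\R^n$, then $u$ and $v$ are orthogonal and have the same non-zero length. Let $T_{[u+iv]}$ be their span. Taking real parts identifies the tautological complex line bundle over $B$ with $T$, and so orients $T$. Thus $-e(T)$ is the hyperplane class, and
$$\int_B e(T)^{n-2}=\pm2\neq0.$$
If $F^{-1}(q)$ had two points, this would contradict Theorem \ref{euler} with $g=n-3$.
\end{proof}

\section{A folded disc and the optimal genus}

We now prove Theorem \ref{main} b). The domain will consist of two copies of $\R^n$, slit along a hypersurface $W$ and joined across it. Every plane through $0$ must meet $W$ without being separated by it, and a generic such plane must meet $\partial W$ in at most $2n-2$ points. We obtain $W$ from a simplex with flaps that overlap around the origin like the petals of a bud.

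Set $m=n-1$. In $\R^m$, with coordinates $y_i$ and standard basis $\mathbf e_i$, consider the following cones and linear functions, where $1\leq j\leq m$:
\begin{align*}
C_0&=\{y: y_i\leq0\text{ for all }i\},& \phi_0&=-(y_1+\dots+y_m),\\
C_j&=\{y: y_j\geq0,\ y_i\leq2y_j\text{ for }i\neq j\},& \phi_j&=\phi_0+3^jm\,y_j.
\end{align*}
The cone $C_j$ is generated by the vectors $-\mathbf e_i$, $i\neq j$, and $\mathbf e_j+2\sum_{i\neq j}\mathbf e_i$. The function $\phi_j$ is positive on all of them. Hence, for $0\leq j\leq m$,
$$\Delta_j=C_j\cap\{\phi_j=1\}$$
is an $(m-1)$-simplex lying in a hyperplane that misses the origin.

For $j\geq1$, the flap $\Delta_j$ meets $\Delta_0$ in their common facet $A_j=\Delta_0\cap\{y_j=0\}$. If $1\leq i<j$ and $y\in\Delta_i\cap\Delta_j$, then $y_i=3^{j-i}y_j$ and $0\leq y_i\leq2y_j$, so $y_i=y_j=0$. Therefore
\begin{equation}\label{flaps}
\Delta_i\cap\Delta_j=A_i\cap A_j\subset\Delta_0,
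\end{equation}
and $K=\Delta_0\cup\dots\cup\Delta_m$ is a simplicial complex. In $\R^n=\R^m\times\R$ set
$$W_j=\Delta_j\times(-\infty,1],\qquad W=K\times(-\infty,1].$$

\begin{lem}\label{flat}
A piecewise linear (PL) homeomorphism of $\R^n$ carries $W$ onto a closed half-hyperplane.
\end{lem}

\begin{proof}
Suppose that a vertex of a finite complex in $\R^m$ moves along a path while the complex remains linearly embedded. Then the initial and final complexes differ by a PL homeomorphism of $\R^m$. Indeed, extend the barycentric coordinate of the vertex to a compactly supported PL function $\lambda$ on $\R^m$. For small $u$, the map $y\mapsto y+\lambda(y)u$ is a PL homeomorphism that realizes the displacement of the vertex by $u$. So the equivalence class of the complex is locally constant along the path.

Let $\beta_j$ be the barycenter of $A_j$, and $z_j$ the vertex of $\Delta_j$ opposite to $A_j$. Slide each $z_j$ straight towards $\beta_j$ until $|z_j-\beta_j|<\epsilon$. The flaps shrink within themselves, so the complex remains embedded.

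For $i\neq j$, the function $y_i-y_j$ is non-positive on $A_j$ and non-negative on $A_i$. It vanishes on these facets only along $A_i\cap A_j$, and in particular not at $\beta_i$ or $\beta_j$. Hence, for small $\epsilon$, (\ref{flaps}) persists wherever the vertices $z_j$ are placed in their $\epsilon$-balls. We may therefore turn each flap about $A_j$ until it lies in the hyperplane of $\Delta_0$, on the far side of $A_j$. For small $\epsilon$ the result is a convex polytope in that hyperplane. A further PL homeomorphism of $\R^m$ takes it to the cube $\{0\}\times[0,1]^{m-1}$.

Thus $W$ is equivalent to $\{0\}\times[0,1]^{m-1}\times(-\infty,1]$. There is a PL homeomorphism of $\R^2$ taking $[0,1]\times(-\infty,1]$ onto $\R\times(-\infty,1]$. Applying it once for each factor $[0,1]$ finishes the proof.
\end{proof}

Let $\Gamma=\partial W$. By Lemma \ref{flat}, the universal covering of $\R^n\setminus\Gamma$ carries a continuous angle function $\vartheta$ for which the pre-image of $W$ is $\{\vartheta\in2\pi\Z\}$. Set
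$$N=\{0<\vartheta<4\pi\},$$
let $F:N\to\R^n$ be the projection, and give $N$ the smooth structure that makes $F$ a local diffeomorphism. Since $0\notin W$, the origin is assumed exactly twice.

The PL structure that $F$ induces on $N$ is compatible with the smooth one. By Lemma \ref{flat}, $N$ is PL homeomorphic to the product of $\R^{n-2}$ with a simply connected open surface, hence to $\R^n$. By a theorem of Munkres \cite[\S6]{Mu}, valid in all dimensions, a smooth manifold whose compatible PL structure is that of $\R^n$ is diffeomorphic to $\R^n$. The next two lemmas therefore complete the proof of Theorem \ref{main} b).

For a plane $\Pi\ni0$, write $I_j=\Pi\cap W_j$. Since the hyperplane of $W_j$ misses the origin, $I_j$ is a closed convex subset of a line. It is compact if $\mathbf e_n\notin\Pi$.

\begin{lem}
$F^{-1}(\Pi)$ is connected for every plane $\Pi\ni0$.
\end{lem}

\begin{proof}
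If $\mathbf e_n\in\Pi$, then $\Pi\cap W$ is a finite union of disjoint parallel rays. Otherwise the $I_j$ are compact. By (\ref{flaps}), two of them can meet only inside $I_0$, and each $I_j\cap I_0$ is convex. So $\Pi\cap W$ is a finite graph without cycles. In both cases $\Pi\setminus W$ is connected.

The surface $F^{-1}(\Pi)$ thus has a dense open subset made of two connected copies of $\Pi\setminus W$, one with $\vartheta<2\pi$ and one with $\vartheta>2\pi$. It suffices to show that their closures meet.

The plane $\Pi$ contains a non-zero vector $(y,0)$. After a change of sign, the largest coordinate $y_j$ of $y$ is positive. Then $y$ is interior to $C_j$, so the ray through $(y,0)$ crosses $W$ transversally at a relatively interior point of $W_j$. The point of $N$ above it lies in both closures.
\end{proof}

\begin{lem}\label{genus}
$F^{-1}(\Pi)$ has genus at most $n-2$ for every plane $\Pi\ni0$.
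\end{lem}

\begin{proof}
By Lemma \ref{product}, it suffices to treat a dense set of planes. The affine spans of the faces of the $W_j$ miss the origin. So we may assume that $\mathbf e_n\notin\Pi$, that $\Pi$ misses all faces of dimension at most $n-3$, and that it meets each face of dimension $n-2$ in at most one point. Then every non-empty $I_j$ is a non-degenerate segment that meets $\partial W_j$ only at its ends, and the two ends lie on different facets.

We claim that $\#(\Pi\cap\Gamma)\leq2m$. Every point of $\Pi\cap\Gamma$ is an end of some $I_j$, so this is clear if $I_0$ is empty. If $I_0$ is not empty, at most one of its ends lies on the top facet $\Delta_0\times\{1\}$. Hence one end is relatively interior to some $A_j\times(-\infty,1]$. That point is an end of both $I_0$ and $I_j$, and it does not belong to $\Gamma$. So $\#(\Pi\cap\Gamma)\leq2(m+1)-2$, as claimed.

Reducing $\vartheta$ modulo $4\pi$ embeds $N$ in a double covering of $\R^n\setminus\Gamma$. Consequently $F^{-1}(\Pi)$ embeds in a double covering of the sphere $\Pi\cup\{\infty\}$ with at most $2m+1$ branch points. The number of branch points is even, so the Riemann--Hurwitz formula bounds the genus by $m-1=n-2$.
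\end{proof}

\begin{rem}\label{prism}
For $n=3$ the bound in Corollary \ref{inj}, which involves all affine planes, is optimal as well. Let $P$ be the product of a triangle with $(-\infty,0]$. Let $W$ be the union of two vertical faces of $P$, and $W'$ the union of the other two faces. Their common boundary $\Gamma$ has four edges. Glue $\R^3\setminus W$ to $\R^3\setminus W'$ along $\R^3\setminus P$. A PL homeomorphism takes $P$ to a half-space and $\Gamma$ to a line, so the result is a region $\{0<\vartheta<3\pi\}$, diffeomorphic to $\R^3$. It covers the interior of $P$ twice.

An affine plane meets each of $W,W'$ in a union of two convex sets, unbounded at most in the downward direction, and so it is separated by neither. As the plane is not contained in $P$, its pre-image is connected. A generic plane meets $\Gamma$ at most four times. Since Lemma \ref{product} holds equally for affine planes, the argument of Lemma \ref{genus} shows that all the genera are at most one.
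\end{rem}

\section{Linking numbers, line fields, and planar pre-images}

In this section we prove Theorem \ref{planar}. That two points of the fiber should single out a real line in each plane is the mechanism of \cite{NX}, where it is carried out with M\"obius transformations following a suggestion of Koll\'ar. That three points should single out a vector is the outcome of the condenser construction in \cite{X}. We replace both constructions by a count of linking numbers.

Let $a,b$, and in case ii) also $c$, be distinct points of $F^{-1}(0)$. Choose $r,V_a,V_b$ as in section 4. Set $S_x^*=S_x\setminus\{a,b\}$ in cases i) and ii), and $S_x^*=S_x\setminus\{a\}$ in case iii).

An orientation of $T_x$ determines a homomorphism
$$\ell_x:H_1(S_x^*;\Z)\to\Z$$
with value $1$ on a small positive circle about $a$, as follows. In case iii), $S_x$ is homeomorphic to $\R^2$ and this circle is a free generator. In cases i) and ii), $\ell_x$ is the intersection number with a path from $a$ to $b$. It does not depend on the path, because closed curves on a surface of genus zero have intersection number zero. In these two cases its value on a small positive circle about $b$ is $-1$.

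Call a loop \emph{unlinked} if $\ell_x$ vanishes on it. This notion is independent of the orientation.

\begin{lem}\label{open}
In a continuous family of loops $z(x)\subset S_x^*$, the condition of being unlinked is open in $x$.
\end{lem}

\begin{proof}
Apply Lemma \ref{product} to a connected $S'\subset S_{x_0}$ containing $a$, $b$ and $z(x_0)$. In case iii) take $S'$ to be a disc. In the resulting product coordinates, the loop and the deleted points move continuously in $S'$ and stay disjoint. The integer $\ell_x(z(x))$ can be computed in $S'$, so it is constant near $x_0$.
\end{proof}

Let $\mathfrak a_x$ be the line of skew-symmetric endomorphisms of $T_x$, so that $e^s$ is a rotation for $s\in\mathfrak a_x$. For a unit vector $u\in T_x$, let $a(u)$ be the point of $V_a$ above $ru$, and let $a(u,s)$ be the arc $a(e^{\nu s}u)$, $0\leq\nu\leq1$. Define $b(u)$ and $b(u,s)$ in the same way.

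Since $S_x^*$ is connected, Lemma \ref{product} provides an open cover $\{U_i\}$ of $B$, continuous unit sections $\alpha_i$ of $T$ over $U_i$, and continuous families of paths $\gamma_i(x)\subset S_x^*$ starting at $a(\alpha_i(x))$. We take these paths to end at $b(\alpha_i(x))$ in case i), at $c$ in case ii), and at $b$ in case iii). Fix $x\in U_i\cap U_j$.

In cases ii) and iii), each $s\in\mathfrak a_x$ with $e^s\alpha_i=\alpha_j$ gives a loop
$$a(\alpha_i,s)+\gamma_j-\gamma_i.$$
Adding a full positive turn to $s$ increases $\ell_x$ by one. So exactly one $s$ makes the loop unlinked, and we call it $u_{ij}(x)$.

In case i), each pair $s,t\in\mathfrak a_x$ with $e^s\alpha_i=e^t\alpha_i=\alpha_j$ gives a loop
$$a(\alpha_i,s)+\gamma_j-b(\alpha_i,t)-\gamma_i.$$
Adding a full positive turn to either $s$ or $t$ increases $\ell_x$ by one. So there are pairs that make the loop unlinked, and all of them have the same sum. For such a pair set $u_{ij}(x)=(s+t)/2$. As $s$ and $t$ differ by a whole number of turns, $e^{u_{ij}}\alpha_i=\pm\alpha_j$.

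In every case, a choice of $s$ (and $t$) at one point extends continuously to nearby points, and the loop remains unlinked by Lemma \ref{open}. Hence $u_{ij}$ is continuous. Moreover, the sum of loops for $(i,j)$ and $(j,k)$ is homologous to the loop for $(i,k)$ obtained by adding the parameters. Therefore
$$u_{ij}+u_{jk}=u_{ik}.$$

Take a partition of unity $\{\rho_k\}$ subordinate to the cover, and set $v_i=\sum_k\rho_ku_{ik}$ on $U_i$. Then $v_i-v_j=u_{ij}$, so that
$$e^{v_i}\alpha_i=e^{v_j}e^{u_{ij}}\alpha_i\quad\text{on }U_i\cap U_j.$$
In cases ii) and iii) the right side equals $e^{v_j}\alpha_j$, and these vectors define a continuous unit section of $T$. In case i) it equals $\pm e^{v_j}\alpha_j$, and they span a continuous subbundle of rank one. This proves Theorem \ref{planar}. \qed

\section{Complex lines and polynomial maps}

The criterion in \cite[Theorem 8.2]{X}, first obtained in \cite{NX}, requires complex lines to pull back to connected rational curves. Here too the admissible genus grows with the dimension.

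\begin{thm}\label{complex}
Let $F:N^{2m}\to\C^m$, $m\geq2$, be a local diffeomorphism and $q\in F(N)$. If every complex line through $q$ has a connected pre-image of genus at most $m-2$, then $q$ is assumed exactly once. The bound is optimal, even for algebraic local biholomorphisms.
\end{thm}

\begin{proof}
The tautological bundle over $\C\mathbb P^{m-1}$ satisfies $e^{m-1}\neq0$. The first assertion thus follows from Theorem \ref{euler} with $g=m-2$.

For the second, let $F(z,w)=z$ on
$$N=\{(z,w)\in\C^m\times\C: w^2=1+z_1+z_2^3+\dots+z_m^{2m-1},\ w\neq0\}.$$
The origin is assumed twice. On each complex line through $0$, the right side of the equation is a polynomial of odd degree at most $2m-1$, and so it is not a square. The pre-image of the line is therefore connected, and its genus is at most $m-1$.
\end{proof}

\begin{cor}
A polynomial local biholomorphism $F:\C^m\to\C^m$, $m\geq2$, is invertible if and only if every complex line through the generic point has a connected pre-image of genus at most $m-2$.
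\end{cor}

\begin{proof}
An automorphism pulls lines back to copies of $\C$. Conversely, Theorem \ref{complex} shows that $F$ is birational, and a birational polynomial local biholomorphism of $\C^m$ is invertible \cite[Theorem 2.1]{BCW}.
\end{proof}

Thus, for any counterexample to the Jacobian conjecture in $\C^m$, the generic point lies on a line whose pre-image is disconnected or has genus at least $m-1$.

\section{Two problems on genus and invertibility}

Theorem \ref{main} determines the largest genus that forces a given fiber to be a singleton. The following related questions are not settled here.

\vskip8pt
\noindent i) How large can $F^{-1}(q)$ be when all planes through $q$ have connected pre-images of genus at most $n-2$? For $n=3$ it can be infinite, by Example \ref{infinite}. Is this so in every dimension?

\vskip8pt
\noindent ii) Corollary \ref{inj} imposes its hypothesis on all affine planes, and not only on those through one point. Its bound is optimal for $n=3$, by Remark \ref{prism}. Is it optimal for $n\geq4$?

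\begin{thebibliography}{99}

\bibitem{Ba} E. C. Balreira, \emph{Foliations and global inversion}, Comment. Math. Helv. 85 (2010), 73--93.

\bibitem{BCW} H. Bass, E. H. Connell and D. Wright, \emph{The Jacobian conjecture: reduction of degree and formal expansion of the inverse}, Bull. Amer. Math. Soc. 7 (1982), 287--330.

\bibitem{BT} R. Bott and L. W. Tu, \emph{Differential Forms in Algebraic Topology}, Springer, 1982.

\bibitem{BDV} F. Braun, L. R. G. Dias and J. Venato-Santos, \emph{A counterexample to a conjecture of Nollet and Xavier}. The map is quoted here from \cite[Section 11]{X}.

\bibitem{G} S. Gao, \emph{Counterexamples to the Jacobian conjecture in dimensions greater than two}, arXiv:2608.00222.

\bibitem{Mo} S. Morita, \emph{Families of Jacobian manifolds and characteristic classes of surface bundles}, I, Ann. Inst. Fourier 39 (1989), 777--810; II, Math. Proc. Cambridge Philos. Soc. 105 (1989), 79--101.

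\bibitem{Mu} J. Munkres, \emph{Obstructions to the smoothing of piecewise-differentiable homeomorphisms}, Ann. of Math. 72 (1960), 521--554.

\bibitem{NX} S. Nollet and F. Xavier, \emph{Holomorphic injectivity and the Hopf map}, arXiv:math/0501196.

\bibitem{RW} O. Randal-Williams, \emph{Relations among tautological classes revisited}, arXiv:1012.1430.

\bibitem{X} F. Xavier, \emph{Conformal geometry, Euler numbers, and global invertibility in higher dimensions}, arXiv:2002.12884.

\end{thebibliography}

\end{document}
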